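\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pc}{\mathcal{P}^{(c)}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title[A short construction of the quasi-polynomial representations]{A short construction of the quasi-polynomial representations of double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sahi, Stokman and Venkateswaran proved that truncated Demazure-Lusztig operators define representations of the double affine Hecke algebra on spaces of quasi-polynomials, and that these are induced from characters of $Y$-parabolic subalgebras. We give a short proof of this theorem in its full generality.

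The proof rests on the alcove walk recursion for the Bernstein basis of the affine Hecke algebra. This recursion yields the action of all the generators $T_0,\ldots,T_r$ in one computation, and its image under the duality anti-involution identifies the induced module. The Bruhat order and the triangularity of the $Y$-operators, on which the original proof depends, are not used. We recover triangularity afterwards as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The polynomial representation of Cherednik's double affine Hecke algebra $\HH$ governs the theory of Macdonald polynomials \cite{Ch,Ma}. Sahi, Stokman and Venkateswaran \cite{SSV} discovered that it belongs to a much larger family, in which the exponents of the monomials run through an arbitrary orbit of the affine Weyl group. The eigenfunctions in these \emph{quasi-polynomial representations} generalise the nonsymmetric Macdonald polynomials, and they have metaplectic Whittaker functions among their limits.

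That theory is founded on one theorem, \cite[Thm. 4.5]{SSV}, which constructs the representations and identifies them with induced modules. In this paper we give a short proof of it. The only theorems on $\HH$ that we import are Cherednik's Poincar\'e-Birkhoff-Witt (PBW) theorem and his duality anti-involution. The original proof uses both, and the second is needed to state the result.

\subsection{The main theorem}
The notation is that of \cite{SSV}, and is recalled in Section \ref{prelim}. Thus $W=W_0\ltimes Q^\vee$ is an affine Weyl group acting on a Euclidean space $E$. Its simple affine roots are $\alpha_0,\ldots,\alpha_r$, with gradients $D\alpha_j$. The algebra $\HH$ is generated by $T_0,\ldots,T_r$ and the monomials $x^\mu$ ($\mu\in Q^\vee$), and its Hecke parameters are $k_j$.

Fix $J\subsetneq[0,r]$, a point $c$ in the face $C^J$ of the fundamental alcove, and a character $\ft$ of $Q^\vee$ with $\ft^{\alpha_j^\vee}=1$ for $j\in J$. The space of quasi-polynomials
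\[
\Pc:=\bigoplus_{y\in Wc}\F x^y
\]
carries a $\ft$-twisted action $w\mapsto w_\ft$ of $W$ (Lemma \ref{twist}). For $j\in[0,r]$ the \emph{truncated Demazure-Lusztig operator} $\cT_j$ on $\Pc$ is defined by
\begin{equation}\label{DL}
\begin{split}
\cT_jx^y&:=k_j^{\chi_\Z(\alpha_j(y))}s_{j,\ft}x^y+(k_j-k_j^{-1})\nabla_j(x^y),\\
\nabla_j(x^y)&:=\Bigl(\frac{1-x^{-\lfloor D\alpha_j(y)\rfloor\alpha_j^\vee}}{1-x^{\alpha_j^\vee}}\Bigr)x^y.
\end{split}
\end{equation}
Put $\eta:=\chi_{\Z_{>0}}-\chi_{\Z_{\leq0}}$. For $y\in E$ and $v\in W_0$ define a character $\fs_y$ of $Q^\vee$ and a scalar $\kappa_v(y)$ by
\begin{equation}\label{skappa}
\fs_y:=\prod_{\alpha\in\Phi_0^+}k_\alpha^{\eta(\alpha(y))\alpha},\qquad\quad
\kappa_v(y):=\prod_{\alpha\in\Phi_0^+\cap v^{-1}\Phi_0^-}k_\alpha^{-\eta(\alpha(y))}.
\end{equation}
Finally, put $t:=\fs_c\ft$, and let $\MM_t^J$ be the $Y$-parabolically induced module with cyclic vector $m_t^J$ (Subsection \ref{daha}).

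\begin{theorem}[{\cite[Thm. 4.5]{SSV}}]\label{main}\hfill
\begin{enumerate}
\item There is a representation $\pi_{c,\ft}:\HH\to\mathrm{End}(\Pc)$ in which $T_j$ acts by $\cT_j$ \textup{(}$0\leq j\leq r$\textup{)} and $x^\mu$ acts by multiplication \textup{(}$\mu\in Q^\vee$\textup{)}.
\item There is a unique isomorphism of $\HH$-modules $\phi:\MM_t^J\to\Pc$ with $\phi(m_t^J)=x^c$.
\item For $\mu\in Q^\vee$ and $v\in W_0$,
\[
\phi(x^\mu T_vm_t^J)=\kappa_v(c)x^{\mu+vc}.
\]
The vectors $x^\mu T_vm_t^J$ with $\tau(\mu)v\in W^J$ form a basis of $\MM_t^J$.
\end{enumerate}
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{SSV}. No genericity is assumed for $\ft$ or the $k_j$, and $J$ may contain $0$.

\subsection{The method and earlier work}
The proof in \cite[\S5]{SSV} has two halves. The first defines a surjection $\psi:\HH\to\Pc$ on the PBW basis and checks that it turns left multiplication by $T_j$ into $\cT_j$. This method comes from \cite[Thm. 3.7]{SSV1}. The check is made separately for $j\geq1$ and for $j=0$, with four cases each. The second half proves that $\phi$ is injective. It describes the Bruhat order on $Wc$ through root strings, shows that the $Y$-operators are triangular, and then computes the leading terms of the images of a basis of $\MM_t^J$.

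Stokman \cite{St} has since extended the theorem to Sahi's five-parameter algebra, which we do not consider. He first constructs the action of $T_1,\ldots,T_r$ following \cite{SSV1}, then adjoins $T_0$ following \cite{SSV}, and identifies the induced module after constructing the eigenfunctions (see \cite[\S1.1]{St}).

We keep the map $\psi$ of \cite{SSV}, but work throughout with the elements $Y_w:=T_vY^\nu$, indexed by $w=v\tau(\nu)\in W$. They obey the \emph{alcove walk recursion}
\[
Y_{s_jw}=T_j^{\pm1}Y_w\qquad(0\leq j\leq r).
\]
Two observations then shorten the proof.
\begin{enumerate}
\item We have $\psi(Y_w)=N(w)\,w_\ft x^c$, where the scalar $N(w)$ is a signed and weighted count of the hyperplanes between two alcoves. Replacing $w$ by $s_jw$ changes the count by one hyperplane, whether or not $j=0$. The eight cases become two.
\item Duality turns the recursion into a rule for \emph{right} multiplication by $s_j$. This rule shows at once that the line spanned by $x^\mu T_vm_t^J$ depends only on $\mu+vc$, which gives the injectivity of $\phi$. It replaces the whole second half of the original proof.
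\end{enumerate}

The recursion itself is well known. For $j=0$ it is \cite[(3.3.6)]{Ma}, which is also used in the first half of \cite[\S5]{SSV}. Its reading in terms of alcoves goes back to Lusztig \cite{Lu} and Ram \cite{Ra}, and our proof of it follows G\"ortz \cite{Go}. Ram and Yip \cite{RY} used the recursion together with its dual in their formula for Macdonald polynomials, and Saied \cite{Sa} adapted their approach to metaplectic polynomials of type $A$. The integers in which we express $N(w)$ are Shi's alcove coordinates \cite{Sh}. What is new here is the use of these tools to prove Theorem \ref{main}.

\subsection{Structure of the paper}
Section \ref{prelim} gives the definitions and two elementary lemmas on the parameters. Section \ref{proof} proves Theorem \ref{main}. In Section \ref{eigen}, which is not needed for the theorem, we deduce the triangularity of the $Y$-operators and the existence of their joint eigenfunctions.

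\subsection{Conventions}
As in \cite{SSV}, $\F$ is a field of characteristic zero and $q\in\F^\times$ is not a root of unity. We write $[0,r]=\{0,\ldots,r\}$, and $\chi_B$ for the indicator function of a set $B$. Quasi-monomials are multiplied in the group algebra of $E$, so that $x^yx^{y'}=x^{y+y'}$.

\section{Preliminaries on Hecke algebras and quasi-polynomials}\label{prelim}

\subsection{The affine Weyl group}
Let $\Phi_0\subset E^*$ be a reduced irreducible root system, not necessarily spanning $E^*$, whose long roots have squared length $2/m^2$ for some $m\in\Z_{>0}$. It has Weyl group $W_0$, simple roots $\alpha_1,\ldots,\alpha_r$, positive and negative roots $\Phi_0^\pm$, and highest root $\varphi$. We abbreviate $\chi_{\Phi_0^-}$ to $\chi_-$. The coroots $\alpha^\vee\in E$ are given by $\langle y,\alpha^\vee\rangle=2\alpha(y)/\|\alpha\|^2$, and they span the lattice $Q^\vee$.

An affine root $a=(\alpha,n)\in\Phi:=\Phi_0\times\Z$ is the function $y\mapsto\alpha(y)+n$ on $E$. Its gradient is $Da:=\alpha$, and it is positive if $n\geq\chi_-(\alpha)$. The simple affine roots are $\alpha_0:=(-\varphi,1)$ and $\alpha_i=(\alpha_i,0)$. The group $W=W_0\ltimes Q^\vee$ acts on $E$, with $\tau(\nu)y=y+\nu$ for $\nu\in Q^\vee$, and on $\Phi$ by $(wa)(y)=a(w^{-1}y)$. The reflection in $a=(\alpha,n)$ is $s_a=s_\alpha\tau(n\alpha^\vee)$. The $s_j:=s_{\alpha_j}$ are Coxeter generators of $W$, with length function $\ell$, and $s_0=\tau(\varphi^\vee)s_\varphi$.

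The fundamental alcove is $C_+:=\{y\in E\mid 0<\alpha(y)<1\ \,\forall\,\alpha\in\Phi_0^+\}$. Its face $C^J$ consists of the points $c\in\overline{C}_+$ at which $\alpha_j$ vanishes exactly for $j\in J$. We use the following standard facts, see \cite[Ch. 4--5]{Hu} and \cite[Ch. 2]{Ma}.
\begin{enumerate}
\item[(W1)] The reflection $s_j$ permutes $\Phi^+\setminus\{\alpha_j\}$. Equivalently, $\alpha_j^{-1}(0)$ is the only root hyperplane between $C_+$ and $s_jC_+$.
\item[(W2)] If $w^{-1}\alpha_j\in\Phi^\pm$, then $\ell(s_jw)=\ell(w)\pm1$. If $v\in W_0$ and $\nu\in Q^\vee$ is dominant, then $\ell(v\tau(\nu))=\ell(v)+\ell(\tau(\nu))$.
\item[(W3)] The stabiliser of $c\in C^J$ is $W_J:=\langle s_j\mid j\in J\rangle$. The affine roots vanishing at $c$ are the $u\alpha_j$ with $u\in W_J$ and $j\in J$.
\end{enumerate}
We write $W^J$ for the set of minimal length representatives of $W/W_J$.

\subsection{The double affine Hecke algebra}\label{daha}
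Let $\cP:=\bigoplus_{\mu\in Q^\vee}\F x^\mu$ be the algebra of regular functions on the torus $\TT:=\mathrm{Hom}(Q^\vee,\F^\times)$. The value of $t\in\TT$ at $\mu$ is written $t^\mu$. For $z\in\F^\times$ and $\alpha\in\Phi_0$, the character $z^\alpha\in\TT$ is $\mu\mapsto z^{\alpha(\mu)}$. The group $W$ acts on $\TT$ and on $\cP$ by
\[
(vt)^\mu=t^{v^{-1}\mu},\qquad(\tau(\nu)t)^\mu=q^{\langle\nu,\mu\rangle}t^\mu,\qquad w(p)(t)=p(w^{-1}t).
\]
For $a=(\alpha,n)$ put $x^{a^\vee}:=q_\alpha^nx^{\alpha^\vee}$, where $q_\alpha:=q^{2/\|\alpha\|^2}$. We write $x^{ea^\vee}$ for its $e$-th power ($e\in\Z$) and $t^{a^\vee}$ for its value at $t$. Then
\begin{equation}\label{reflect}
w(x^{a^\vee})=x^{(wa)^\vee},\qquad\quad s_a(x^\mu)=x^{-Da(\mu)a^\vee}x^\mu.
\end{equation}
So on $\cP$ the formula for $\nabla_j$ in \eqref{DL} gives the divided difference $(p-s_j(p))/(1-x^{\alpha_j^\vee})$.

Fix $k_a\in\F^\times$ ($a\in\Phi$) depending only on $\|Da\|$, and put $k_j:=k_{\alpha_j}$. The algebra $\HH$ is generated by $\cP$ and $T_0,\ldots,T_r$, subject to the braid relations of $W$ and
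\begin{align}
(T_j-k_j)(T_j+k_j^{-1})&=0,\label{hecke}\\
T_jp&=s_j(p)T_j+(k_j-k_j^{-1})\nabla_j(p)\qquad(p\in\cP).\label{cross}
\end{align}
As usual, $T_w$ is the product of the $T_j$ along a reduced expression of $w\in W$, and $\nu\mapsto Y^\nu$ is the homomorphism $Q^\vee\to\HH^\times$ with $Y^\nu=T_{\tau(\nu)}$ for dominant $\nu$.

\begin{theorem}[Cherednik {\cite[Thm. 3.2.1 and \S3.3.2]{Ch}}]\label{cher}\hfill
\begin{enumerate}
\item The elements $x^\mu T_vY^\nu$ \textup{(}$\mu,\nu\in Q^\vee$, $v\in W_0$\textup{)} form a basis of $\HH$.
\item There is an anti-involution $\delta$ of $\HH$ with $\delta(Y^\nu)=x^{-\nu}$ and $\delta(T_i)=T_i$ \textup{(}$1\leq i\leq r$\textup{)}.
\end{enumerate}
\end{theorem}

For $J\subsetneq[0,r]$ put
\[
\TT_J:=\{\ft\in\TT\mid\ft^{\alpha_j^\vee}=1\ \,\forall\,j\in J\},\qquad
L_J:=\{t\in\TT\mid t^{\alpha_j^\vee}=k_j^{-2}\ \,\forall\,j\in J\}.
\]
Let $\HH_J^Y\subseteq\HH$ be the subalgebra generated by the $Y^\nu$ and the $\delta(T_j)$ with $j\in J$. For $t\in L_J$ it has the character
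\begin{equation}\label{char}
Y^\nu\mapsto t^{-\nu}\quad(\nu\in Q^\vee),\qquad\quad\delta(T_j)\mapsto k_j\quad(j\in J).
\end{equation}
(Its existence will also follow from Lemmas \ref{base} and \ref{vector}.) The module $\MM_t^J:=\HH\otimes_{\HH_J^Y}\F$ is induced from this character, and $m_t^J:=1\otimes1$.

\subsection{The characters $\ft_y$ and $\fs_y$}
From now on we fix $c\in C^J$ and $\ft\in\TT_J$. The following two lemmas supply the facts that are implicit in the statement of Theorem \ref{main}, cf. \cite[\S3.1 and \S4.1]{SSV}.

\begin{lemma}\label{twist}\hfill
\begin{enumerate}
\item The character $\ft_y:=w\ft$, where $y=wc$, depends only on $y$. The formulas
\[
v_\ft x^y:=x^{vy},\qquad\tau(\nu)_\ft x^y:=\ft_y^{-\nu}x^y\qquad(v\in W_0,\ \nu\in Q^\vee)
\]
define a $W$-action on $\Pc$, and $w_\ft(pf)=w(p)\,w_\ft f$ for $p\in\cP$ and $f\in\Pc$.
\item If $y\in Wc$ and $\alpha_j(y)\in\Z$, then $s_{j,\ft}x^y=x^{-D\alpha_j(y)\alpha_j^\vee}x^y$.
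\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{reflect} we have $s_j\ft=\ft$ for $j\in J$, so $\ft_y$ is well defined by (W3). Now $\ft_{vy}=v\ft_y$ gives $v_\ft\tau(\nu)_\ft=\tau(v\nu)_\ft v_\ft$, and $\ft_{y+\mu}=\tau(\mu)\ft_y$ gives the product rule.

(2) Write $\alpha_j=(\alpha,n)$ and $e:=\alpha(y)\in\Z$. The affine root $a:=(\alpha,-e)$ vanishes at $y$, so by (W3) it equals $w\alpha_{j'}$ with $wc=y$ and $j'\in J$. Hence $\ft_y^{a^\vee}=\ft^{\alpha_{j'}^\vee}=1$, that is, $\ft_y^{\alpha^\vee}=q_\alpha^e$. Therefore $s_{j,\ft}x^y=\ft_y^{-n\alpha^\vee}x^{y-e\alpha^\vee}=(q_\alpha^nx^{\alpha^\vee})^{-e}x^y$.
\end{proof}

\begin{lemma}\label{base}
For $y\in E$ we have
\begin{equation}\label{sformula}
\fs_y=\prod_{a\in\Phi^+:\,a(y)=0}k_a^{-Da}.
\end{equation}
Moreover $\fs_c^{(D\alpha_j)^\vee}=k_j^{-2}$ for $j\in J$, and hence $L_J=\fs_c\TT_J$.
\end{lemma}

\begin{proof}
If $\alpha\in\Phi_0^+$ and $e:=\alpha(y)\in\Z$, then the positive one of the two roots $\pm(\alpha,-e)$ has gradient $-\eta(e)\alpha$. This gives \eqref{sformula}. For $j\in J$, the involution $s_j$ permutes the positive roots $a\neq\alpha_j$ that vanish at $c$, by (W1). It preserves $k_a$ and changes the sign of $Da((D\alpha_j)^\vee)$. So the contributions of these roots to $\fs_c^{(D\alpha_j)^\vee}$ cancel, and $a=\alpha_j$ contributes $k_j^{-2}$.
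\end{proof}

By \eqref{sformula} and (W3), $\fs_c$ depends only on $J$. It is denoted by $\fs_J$ in \cite{SSV}.

\section{The proof of the main theorem}\label{proof}

\subsection{Crossing a wall}
For $w=v\tau(\nu)\in W$, with $v\in W_0$ and $\nu\in Q^\vee$, set
\[
Y_w:=T_vY^\nu,\qquad N(w):=\kappa_v(c)\,\fs_c^{-\nu},\qquad f_w:=w_\ft x^c=\ft^{-\nu}x^{vc}.
\]
We determine how these three objects change when $w$ is replaced by $s_jw$. Throughout this subsection $j\in[0,r]$ and $w\in W$ are arbitrary, and
\[
\beta:=D(w^{-1}\alpha_j)=v^{-1}D\alpha_j\in\Phi_0.
\]

\begin{lemma}\label{walk}
We have $Y_{s_jw}=T_j^{\pm1}Y_w$ if $\beta\in\Phi_0^\pm$. Equivalently, by \eqref{hecke},
\[
T_jY_w=Y_{s_jw}+\chi_-(\beta)(k_j-k_j^{-1})Y_w.
\]
\end{lemma}

\begin{proof}
Choose $\lambda\in Q^\vee$ with $\alpha_1(\lambda),\ldots,\alpha_r(\lambda)$ large. By (W2) we have $Y_wY^\lambda=T_{w\tau(\lambda)}$ and $Y_{s_jw}Y^\lambda=T_{s_jw\tau(\lambda)}$. The affine root $(w\tau(\lambda))^{-1}\alpha_j$ is $w^{-1}\alpha_j$ plus the constant $\beta(\lambda)$, so it has the same sign as $\beta$. By (W2) again, $T_{s_jw\tau(\lambda)}=T_j^{\pm1}T_{w\tau(\lambda)}$ with this sign. Now cancel $Y^\lambda$.
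\end{proof}

For $\alpha\in\Phi_0$ the number $d_\alpha:=\alpha(c)+\chi_-(\alpha)$ lies between $0$ and $1$. Define
\[
\sigma(\alpha):=\begin{cases}
1&\text{if }d_\alpha=0,\\
0&\text{if }0<d_\alpha<1,\\
-1&\text{if }d_\alpha=1.
\end{cases}
\]
The function $\sigma$ is odd, because $d_{-\alpha}=1-d_\alpha$. For $\alpha\in\Phi_0^+$ we have $\sigma(\alpha)=-\eta(\alpha(c))$.

\begin{lemma}\label{weight}
We have $N(s_jw)=k_j^{\sigma(\beta)}N(w)$.
\end{lemma}

\begin{proof}
Fix $y_0\in C_+$. Since $\lfloor\alpha(w^{-1}y_0)\rfloor=-\chi_-(v\alpha)-\alpha(\nu)$, the definitions \eqref{skappa} give
\[
N(w)=\prod_{\alpha\in\Phi_0^+}k_\alpha^{-\sigma(\alpha)\lfloor\alpha(w^{-1}y_0)\rfloor}.
\]
By (W1), the segment from $w^{-1}y_0$ to $(s_jw)^{-1}y_0$ crosses exactly one root hyperplane, that of $w^{-1}\alpha_j$, from its positive to its negative side. So $\lfloor\beta(\cdot)\rfloor$ decreases by one, $\lfloor-\beta(\cdot)\rfloor$ increases by one, and the other floors are unchanged. Exactly one of $\pm\beta$ is positive. As $\sigma$ is odd, in either case the product is multiplied by $k_\beta^{\sigma(\beta)}=k_j^{\sigma(\beta)}$.
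\end{proof}

\begin{lemma}\label{local}
We have $\cT_jf_w=k_j^{\sigma(\beta)}f_{s_jw}+\chi_-(\beta)(k_j-k_j^{-1})f_w$.
\end{lemma}

\begin{proof}
The vector $f_w$ is a multiple of $x^{vc}$, we have $s_{j,\ft}f_w=f_{s_jw}$, and $D\alpha_j(vc)=\beta(c)$. So \eqref{DL} reads
\[
\cT_jf_w=k_j^{|\sigma(\beta)|}f_{s_jw}+(k_j-k_j^{-1})\nabla_j(f_w).
\]
If $\sigma(\beta)\geq0$, then $\lfloor\beta(c)\rfloor=-\chi_-(\beta)$. Hence $\nabla_j(f_w)=\chi_-(\beta)f_w$, and the claim follows.

If $\sigma(\beta)=-1$, then $\beta(c)=1-\chi_-(\beta)\in\{0,1\}$. Hence
\[
\nabla_j(f_w)=\bigl(\chi_-(\beta)-x^{-\beta(c)\alpha_j^\vee}\bigr)f_w=\chi_-(\beta)f_w-f_{s_jw}
\]
by Lemma \ref{twist}(2). The coefficient of $f_{s_jw}$ in $\cT_jf_w$ becomes $k_j-(k_j-k_j^{-1})=k_j^{-1}$, as required.
\end{proof}

\subsection{Existence of the representation}
We prove Theorem \ref{main}(1). By Theorem \ref{cher}(1) the $Y_w$ form a basis of $\HH$ as a left $\cP$-module. So there is a $\cP$-linear map
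\[
\psi:\HH\to\Pc,\qquad\psi(Y_w):=N(w)f_w.
\]
Explicitly, with $t=\fs_c\ft$,
\begin{equation}\label{psi}
\psi(x^\mu T_vY^\nu)=\kappa_v(c)\,t^{-\nu}x^{\mu+vc}.
\end{equation}
In particular $\psi$ is surjective. Lemmas \ref{weight} and \ref{local} say that the vectors $N(w)f_w$ satisfy the recursion of Lemma \ref{walk}, with $\cT_j$ in place of $T_j$. Therefore
\begin{equation}\label{intertwine}
\psi(T_jh)=\cT_j\psi(h)\qquad(0\leq j\leq r)
\end{equation}
holds for $h=Y_w$.

Next, $\cT_j$ satisfies the cross relation \eqref{cross}:
\begin{equation}\label{leibniz}
\cT_j(pf)=s_j(p)\cT_jf+(k_j-k_j^{-1})\nabla_j(p)f\qquad(p\in\cP,\ f\in\Pc).
\end{equation}
To see this, take $p=x^\mu$ and $f=x^y$. Put $z:=x^{\alpha_j^\vee}$, $e:=D\alpha_j(\mu)\in\Z$ and $n:=\lfloor D\alpha_j(y)\rfloor$. The identity $1-z^{-e-n}=z^{-e}(1-z^{-n})+(1-z^{-e})$ gives $\nabla_j(pf)=s_j(p)\nabla_j(f)+\nabla_j(p)f$. Since $\chi_\Z(\alpha_j(y+\mu))=\chi_\Z(\alpha_j(y))$, formula \eqref{leibniz} now follows from Lemma \ref{twist}(1).

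By \eqref{cross} and \eqref{leibniz}, if \eqref{intertwine} holds for $h$, then it holds for $ph$. So it holds for all $h\in\HH$, and $\ker\psi$ is a left ideal. Transporting the action on $\HH/\ker\psi$ to $\Pc$ gives the representation $\pi_{c,\ft}$. This proves part (1). Since $\psi(1)=x^c$, we also have
\begin{equation}\label{cyclic}
\pi_{c,\ft}(h)x^c=\psi(h)\qquad(h\in\HH).
\end{equation}

\subsection{Identification with the induced module}
We now omit $\pi_{c,\ft}$ from the notation.

\begin{lemma}\label{vector}
The algebra $\HH_J^Y$ acts on $x^c$ by the character \eqref{char}, with $t=\fs_c\ft$.
\end{lemma}

\begin{proof}
By \eqref{psi} and \eqref{cyclic} we have $Y^\nu x^c=t^{-\nu}x^c$. For $j\in J\setminus\{0\}$, formula \eqref{DL} gives $\delta(T_j)x^c=\cT_jx^c=k_jx^c$.

Suppose that $0\in J$, so that $\sigma(\varphi)=-1$. Apply Lemmas \ref{walk} and \ref{weight} with $j=0$ and $w=s_\varphi$. Then $\beta=\varphi$ and $s_0w=\tau(\varphi^\vee)$, and we obtain
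\[
Y^{\varphi^\vee}=T_0T_{s_\varphi},\qquad\quad\fs_c^{-\varphi^\vee}=k_0^{-1}\kappa_{s_\varphi}(c).
\]
The first equation gives $\delta(T_0)^{-1}=x^{\varphi^\vee}T_{s_\varphi}$. The second gives $\kappa_{s_\varphi}(c)=k_0^{-1}$, by Lemma \ref{base}. Hence $\delta(T_0)^{-1}x^c=\kappa_{s_\varphi}(c)x^{s_0c}=k_0^{-1}x^c$.
\end{proof}

We prove parts (2) and (3) of Theorem \ref{main}. By Lemma \ref{vector} there is a unique morphism of $\HH$-modules $\phi:\MM_t^J\to\Pc$ with $\phi(m_t^J)=x^c$. For $w=\tau(\mu)v\in W$ put
\[
X_w:=x^\mu T_v=\delta(Y_{w^{-1}}).
\]
By \eqref{psi} and \eqref{cyclic} we have $\phi(X_wm_t^J)=\kappa_v(c)x^{wc}$, which is the formula in part (3).

The vectors $X_wm_t^J$ ($w\in W$) span $\MM_t^J$, by Theorem \ref{cher}(1). Applying $\delta$ to Lemma \ref{walk} gives $X_{ws_j}=X_w\delta(T_j)^{\pm1}$, and therefore
\[
X_{ws_j}m_t^J=k_j^{\pm1}X_wm_t^J\qquad(w\in W,\ j\in J).
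\]
So the vectors $X_wm_t^J$ with $w\in W^J$ already span $\MM_t^J$. By (W3), their images under $\phi$ form a basis of $\Pc$. Hence they form a basis of $\MM_t^J$, and $\phi$ is an isomorphism. This completes the proof of Theorem \ref{main}.\qed

\section{Triangularity and quasi-polynomial eigenfunctions}\label{eigen}

The proof in \cite{SSV} also yields the triangularity of the $Y$-operators, which is used there to define the eigenfunctions. We show that this follows quickly from Theorem \ref{main}.

For $y\in Wc$ let $w_y\in W^J$ be the element with $w_yc=y$. Write $y'<y$ if $w_{y'}<w_y$ in the Bruhat order.

\begin{proposition}[{\cite[\S5.5]{SSV}}]\label{triangular}
For $\mu\in Q^\vee$ and $y\in Wc$,
\[
Y^\mu x^y\in(\fs_y\ft_y)^{-\mu}x^y+\sum_{y'<y}\F x^{y'}.
\]
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{commute}
Y_wp\in w(p)Y_w+\sum_{u<w}\cP\,Y_u\qquad(w\in W,\ p\in\cP).
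\end{equation}
We use induction on $\ell(w)$. Write $w=s_jw'$ with $w'<w$, so that $Y_w=T_j^{\pm1}Y_{w'}$. Multiply \eqref{commute} for $w'$ on the left by $T_j^{\pm1}$. We have $T_j^{\pm1}p'\in s_j(p')T_j^{\pm1}+\cP$ for all $p'\in\cP$, and $T_j^{\pm1}Y_u\in\F Y_u+\F Y_{s_ju}$ by Lemma \ref{walk}. Since $u<w'$ implies $u<w$ and $s_ju<w$, the claim follows.

Take $w=w_y^{-1}$ and $p=x^{-\mu}$ in \eqref{commute}, apply $\delta$, and act on $x^c$. We have $\delta(p')x^c=p'(t)x^c$ for $p'\in\cP$, and $X_ux^c\in\F^\times x^{uc}$. Hence
\[
Y^\mu x^y\in(w_yt)^{-\mu}x^y+\sum_{u<w_y}\F x^{uc}.
\]
If $u<w_y$, then $w_{uc}\leq u<w_y$, so $uc<y$. Finally, since $w_y\in W^J$, it maps the positive roots vanishing at $c$ onto the positive roots vanishing at $y$. So \eqref{sformula} gives $w_yt=\fs_y\ft_y$.
\end{proof}

\begin{corollary}[{\cite[Thm. 1.3]{SSV}}]
Suppose that the characters $\fs_y\ft_y$ \textup{(}$y\in Wc$\textup{)} are distinct. For each $y\in Wc$, the operators $Y^\mu$ have a unique joint eigenfunction in $x^y+\sum_{y'<y}\F x^{y'}$. Its eigenvalues are $(\fs_y\ft_y)^{-\mu}$.
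\end{corollary}

\begin{proof}
The spaces $V:=\sum_{y'\leq y}\F x^{y'}$ and $V':=\sum_{y'<y}\F x^{y'}$ are finite dimensional. By Proposition \ref{triangular}, the commuting operators $Y^\mu$ act triangularly on both, with distinct diagonal characters. So both are direct sums of joint eigenlines, one for each character. The only eigenline of $V$ outside $V'$ is the one belonging to $\fs_y\ft_y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. \textbf{319}, Cambridge Univ. Press, 2005.

\bibitem{Go} U. G\"ortz, \emph{Alcove walks and nearby cycles on affine flag manifolds}, J. Algebraic Combin. \textbf{26} (2007), 415--430.

\bibitem{Hu} J.E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Stud. Adv. Math. \textbf{29}, Cambridge Univ. Press, 1990.

\bibitem{Lu} G. Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. \textbf{37} (1980), 121--164.

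\bibitem{Ma} I.G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. \textbf{157}, Cambridge Univ. Press, 2003.

\bibitem{Ra} A. Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, Pure Appl. Math. Q. \textbf{2} (2006), 963--1013.

\bibitem{RY} A. Ram, M. Yip, \emph{A combinatorial formula for Macdonald polynomials}, Adv. Math. \textbf{226} (2011), 309--331.

\bibitem{SSV1} S. Sahi, J.V. Stokman, V. Venkateswaran, \emph{Metaplectic representations of Hecke algebras, Weyl group actions, and associated polynomials}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No. 47.

\bibitem{SSV} S. Sahi, J.V. Stokman, V. Venkateswaran, \emph{Quasi-polynomial representations of double affine Hecke algebras}, Forum Math. Sigma \textbf{13} (2025), e73; arXiv:2204.13729.

\bibitem{Sa} J. Saied, \emph{A combinatorial formula for Sahi, Stokman, and Venkateswaran's generalization of Macdonald polynomials}, Adv. Math. \textbf{404} (2022), 108440.

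\bibitem{Sh} J.-Y. Shi, \emph{Alcoves corresponding to an affine Weyl group}, J. London Math. Soc. (2) \textbf{35} (1987), 42--55.

\bibitem{St} J.V. Stokman, \emph{Quasi-polynomial extensions of nonsymmetric Macdonald-Koornwinder polynomials}, SIGMA \textbf{21} (2025), 086; arXiv:2405.10609.

\end{thebibliography}

\end{document}
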